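\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper, total={15cm, 23cm},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thm1}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\suf{\preccurlyeq_L}

\numberwithin{equation}{section}

\begin{document}

\title{Cone Types and Greatest Common Suffixes in Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this note we give a short proof of the theorem of Parkinson and Yau that every cone type in a Coxeter group has a unique shortest representative, and that this element is a suffix of every other representative. We take the greatest common suffix of all the representatives and check directly that it has the same cone type. The proof uses only the length function and the exchange condition. The argument also recovers Yau's theorem on minimal witnesses of boundary roots, and it applies unchanged to even meet involution systems.
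\end{abstract}

\maketitle

\section*{Introduction}

By the work of Brink and Howlett~\cite{BH:93}, the reduced words of a finitely generated Coxeter system $(W,S)$ form a regular language. The accept states of the minimal automaton for this language are the \textit{cone types}
$$
T(x)=\{v\in W\mid \ell(xv)=\ell(x)+\ell(v)\},\quad\text{with $x\in W$},
$$
where $\ell$ is the length function. We call $x$ a \textit{representative} of $T(x)$, and we say that $x$ is a \textit{suffix} of $y$ if some reduced expression for $y$ ends in a reduced expression for~$x$. The main theorem of Parkinson and Yau~\cite[Theorem~1]{PaY:22} is the following (see Corollary~\ref{cor:main}).

\begin{thm1}\label{thm:main1}
Let $T$ be a cone type of $(W,S)$. Exactly one representative $m_T$ of $T$ has minimal length, and $m_T$ is a suffix of every representative of~$T$.
\end{thm1}

We know of two earlier proofs, both of which study the sets $X_T=\{w\in W\mid T(w^{-1})=T\}$. In~\cite{PaY:22} the partition of $W$ into these sets is identified with the regular completion of the partition by left descent sets. This completion is computed by a refinement algorithm, each step of which preserves convexity and the existence of least elements, and which terminates because the set of elementary roots is finite.

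A much shorter proof was found by Przytycki and Yau~\cite[Theorem~1.3]{PrY:24}, adapting an argument of Osajda and Przytycki~\cite{OP:22}. They use walls to show that $X_T$ is convex, join two elements of $X_T$ by a geodesic, and then remove the local maxima of length along this path by rerouting it around rank~$2$ residues. Fundamental domains of dihedral reflection subgroups are used to see that the new path stays in~$X_T$, and a lexicographic complexity shows that the process stops. Their paper also treats the Shi partition, and proves that the elements $m_T^{-1}$ form a Garside shadow. We do not reprove those results.

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main1}. Every nonempty set $X\subseteq W$ has a greatest common suffix $\bigwedge X$, by a classical result of Bj\"orner~\cite{Bj:84}. The only candidate for $m_T$ is therefore the greatest common suffix of the representatives of $T$, and it suffices to prove the following (see Theorem~\ref{thm:meetclosed}).

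\begin{thm1}\label{thm:main2}
If $X$ is a nonempty set of representatives of a cone type $T$, then $T(\bigwedge X)=T$.
\end{thm1}

The proof runs as follows. Let $m=\bigwedge X$. Clearly $T\subseteq T(m)$. If the inclusion is strict, then a shortest element of $T(m)\backslash T$ is a reduced product $us$ with $u\in T$ and $s\in S$. Then $s$ is a suffix of $xu$ for every $x\in X$. But the greatest common suffix of the elements $xu$ is $mu$, and so $s$ is a suffix of $mu$, which contradicts $us\in T(m)$.

Thus no roots, walls, convexity, residues or automata are needed, and $S$ need not be finite. Section~\ref{sec:1} contains the preliminaries. We include there the short proof that $\bigwedge X$ exists, so that the whole argument can be checked from the exchange condition. Theorems~\ref{thm:main1} and~\ref{thm:main2} are proved in Section~\ref{sec:2}. In Section~\ref{sec:3} we note that the same argument gives a theorem of Yau~\cite{Yau:24}, and that it extends Theorem~\ref{thm:main1} to the even meet involution systems of Dos Santos, Hohlweg and Trufanov~\cite{DHT:26}.

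\section{Preliminaries}\label{sec:1}

This section collects the facts about lengths and suffixes that we need. All of them are standard, and our reference is~\cite[Chapters~1 and~3]{BB:05}.

\subsection{Coxeter groups}

Let $(W,S)$ be a Coxeter system with identity element~$e$. The \textit{length} $\ell(w)$ is the least $n$ such that $w=s_1\cdots s_n$ with $s_1,\ldots,s_n\in S$, and an expression with $n=\ell(w)$ is \textit{reduced}. Besides the inequality $\ell(uv)\leq\ell(u)+\ell(v)$, we use the following two properties of $w\in W$ and $s\in S$ (see \cite[\S1.4 and \S1.5]{BB:05}).
\begin{enumerate}
\item \textit{Parity:} $\ell(ws)=\ell(w)\pm1$.
\item \textit{The exchange condition:} if $w=s_1\cdots s_n$ is reduced and $\ell(ws)<\ell(w)$, then an expression for $ws$ is obtained by deleting one of the letters~$s_i$.
\end{enumerate}

We write $w=u\cdot v$ to mean that $w=uv$ and $\ell(w)=\ell(u)+\ell(v)$. In this case $u$ is a \textit{prefix} of $w$, and $v$ is a \textit{suffix} of~$w$. The \textit{left weak order} is the partial order in which $x\suf y$ if $x$ is a suffix of $y$. Thus
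\begin{align}\label{eq:suffix}
x\suf y\quad\text{if and only if}\quad \ell(yx^{-1})=\ell(y)-\ell(x).
\end{align}
In particular, for $s\in S$ we have $s\suf y$ if and only if $\ell(ys)=\ell(y)-1$.

\subsection{Cone types}

The following lemma is a formal consequence of the definitions.

\begin{lem}\label{lem:basics}
Let $x,y,u,v\in W$.
\begin{enumerate}
\item If $x\suf y$ then $T(y)\subseteq T(x)$.
\item If $v\in T(x)$ and $u$ is a prefix of $v$, then $u\in T(x)$.
\item If $u\in T(x)\cap T(y)$, then $x\suf y$ if and only if $xu\suf yu$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ell(abc)=\ell(a)+\ell(b)+\ell(c)$, then the triangle inequality forces $\ell(bc)=\ell(b)+\ell(c)$ and $\ell(ab)=\ell(a)+\ell(b)$. These two equalities give (1) and (2), respectively. Part (3) follows from~(\ref{eq:suffix}), because $(yu)(xu)^{-1}=yx^{-1}$ and $\ell(yu)-\ell(xu)=\ell(y)-\ell(x)$.
\end{proof}

\subsection{Greatest common suffixes}

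A \textit{common suffix} of a nonempty set $X\subseteq W$ is an element $z$ with $z\suf x$ for all $x\in X$. The identity is a common suffix, and the lengths of common suffixes are bounded, so there is one of maximal length. The next result is due to Bj\"orner~\cite{Bj:84}, and the proof is essentially that of \cite[Theorem~3.2.1]{BB:05}. For $u\in W$ we write $Xu=\{xu\mid x\in X\}$.

\begin{thm}\label{thm:bjorner}
Let $X\subseteq W$ be nonempty, and let $z$ be a common suffix of $X$ of maximal length. Then $y\suf z$ for every common suffix $y$ of~$X$.
\end{thm}

\begin{proof}
First let $y=s\in S$, and suppose for a contradiction that $\ell(zs)=\ell(z)+1$. Let $x\in X$, write $x=a\cdot z$, and concatenate reduced expressions for $a$ and~$z$. Since $\ell(xs)<\ell(x)$, deleting one letter gives an expression for~$xs$. This letter cannot belong to $z$, as $\ell(zs)>\ell(z)$, and so $xs=a'z$ with $\ell(a')<\ell(a)$. Then $x=a'(zs)$ with $\ell(a')+\ell(zs)\leq\ell(x)$, and so $zs\suf x$. Thus $zs$ is a common suffix of $X$, contrary to the choice of~$z$.

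For the general case we use induction on $\ell(y)$, for all $X$ and $z$ at once. The case $y=e$ is trivial, so choose $s\in S$ with $s\suf y$. Then $s$ is a common suffix of $X$, and so $s\suf z$ by the first paragraph. Hence $s$ lies in $T(ys)$, in $T(zs)$, and in $T(xs)$ for all $x\in X$, and Lemma~\ref{lem:basics}(3) shows that $ys$ and $zs$ are common suffixes of~$Xs$. If $p$ is any common suffix of $Xs$, then $s\in T(p)$ and $ps$ is a common suffix of $X$ (by Lemma~\ref{lem:basics}(1) and~(3)), and so $\ell(p)\leq\ell(z)-1=\ell(zs)$. The induction hypothesis, applied to $Xs$ and $zs$, now gives $ys\suf zs$. Therefore $y\suf z$ by Lemma~\ref{lem:basics}(3).
\end{proof}

In particular $z$ is unique. We call it the \textit{greatest common suffix} of $X$, and denote it by~$\bigwedge X$.

\section{Minimal length cone type representatives}\label{sec:2}

In this section we prove Theorems~\ref{thm:main1} and~\ref{thm:main2}.

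\begin{lem}\label{lem:key}
Let $X\subseteq W$ be nonempty, let $m=\bigwedge X$, and suppose that $u\in T(x)$ for all $x\in X$.
\begin{enumerate}
\item We have $\bigwedge(Xu)=mu$.
\item If $v=u\cdot s$ with $s\in S$, and $v\notin T(x)$ for all $x\in X$, then $v\notin T(m)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $u$ is a common suffix of $Xu$, we have $\bigwedge(Xu)=p\cdot u$ for some $p\in W$. Thus $u\in T(p)$, and also $u\in T(m)$ by Lemma~\ref{lem:basics}(1). So Lemma~\ref{lem:basics}(3) applies to any two elements of $X\cup\{p,m\}$. For all $x\in X$ we have $pu\suf xu$ and hence $p\suf x$. Therefore $p\suf m$, and so $pu\suf mu$. On the other hand $mu\suf xu$ for all $x\in X$, and so $mu\suf pu$.

(2) For each $x\in X$ we have
$$
\ell(xus)\neq\ell(x)+\ell(u)+1=\ell(xu)+1,
$$
and so $s\suf xu$ by parity. Hence $s\suf mu$ by~(1), and so $\ell(mv)=\ell(mu)-1<\ell(m)+\ell(v)$.
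\end{proof}

\begin{thm}\label{thm:meetclosed}
If $X\subseteq W$ is nonempty and $T(x)=T$ for all $x\in X$, then $T(\bigwedge X)=T$.
\end{thm}

\begin{proof}
Let $m=\bigwedge X$. By Lemma~\ref{lem:basics}(1) we have $T\subseteq T(m)$. Suppose that the inclusion is strict, and let $v\in T(m)\backslash T$ be of minimal length. Since $e\in T$ we can write $v=u\cdot s$ with $s\in S$. Then $u\in T(m)$ by Lemma~\ref{lem:basics}(2), and so $u\in T$ by minimality. Now Lemma~\ref{lem:key}(2) gives $v\notin T(m)$, a contradiction.
\end{proof}

Theorem~\ref{thm:main1} follows at once.

\begin{cor}\label{cor:main}
Let $T$ be a cone type. Then $m_T=\bigwedge\{w\in W\mid T(w)=T\}$ is the unique minimal length representative of $T$, and it is a suffix of every representative of~$T$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:meetclosed} we have $T(m_T)=T$. If $T(w)=T$ then $w=a\cdot m_T$ for some $a\in W$, by the definition of~$m_T$. Hence $\ell(w)\geq\ell(m_T)$, with equality only if $w=m_T$.
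\end{proof}

\begin{rem}
The two ingredients of the proof have the following precedents.
\begin{enumerate}
\item Lemma~\ref{lem:key}(1) is the familiar rule $\gcd(ac,bc)=\gcd(a,b)c$, stated for the weak order. An analogue for joins, with $u$ a generator, is used in \cite[\S4.3]{PaY:22}.
\item A pair $u\in T$, $us\notin T$ gives information about all representatives of $T$ simultaneously. This observation appears in the study of boundary roots in \cite[Theorem~2.6]{PaY:22}, and in the proof that $X_T$ is convex in \cite[\S3]{PrY:24}.
\end{enumerate}
What we add is that, after multiplication by $u$, this information says only that $u$ and $s$ are common suffixes of~$Xu$. In that form it passes to the greatest common suffix.
\end{rem}

\section{Further consequences}\label{sec:3}

In this section we record two other uses of the argument. Neither is needed for Theorem~\ref{thm:main1}.

\subsection{Witnesses of boundary roots}

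Let $\Phi^+$ be the set of positive roots of $(W,S)$, with simple roots $\alpha_s$, and let $\Phi(w)=\{\beta\in\Phi^+\mid w^{-1}\beta\notin\Phi^+\}$. We recall two standard facts (see \cite[\S4.4]{BB:05} and \cite[Lemma~1.2]{BH:93}).
\begin{enumerate}
\item[(a)] If $w=s_1\cdots s_n$ is reduced, then $\Phi(w)$ consists of the $n$ distinct roots $s_1\cdots s_{j-1}\alpha_{s_j}$. In particular, $\Phi(v)\subseteq\Phi(w)$ whenever $v$ is a prefix of~$w$.
\item[(b)] We have $v\in T(y^{-1})$ if and only if $\Phi(v)\cap\Phi(y)=\emptyset$.
\end{enumerate}
Following~\cite{Yau:24}, we call $y\in W$ a \textit{witness} of $\beta$ with respect to $w$ if $\Phi(w)\cap\Phi(y)=\{\beta\}$. Yau proved the next result by modifying paths in rank~$2$ residues \cite[Theorem~1 and Corollary~1]{Yau:24}.

\begin{cor}\label{cor:witness}
Let $w\in W$ and $\beta\in\Phi(w)$. If the set $Y$ of witnesses of $\beta$ with respect to $w$ is nonempty, then some $g\in Y$ is a prefix of every element of~$Y$.
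\end{cor}

\begin{proof}
Let $X=\{y^{-1}\mid y\in Y\}$ and $g=(\bigwedge X)^{-1}$. Then $g$ is a prefix of each $y\in Y$, and so $\Phi(w)\cap\Phi(g)\subseteq\{\beta\}$ by~(a). Also by~(a), $w$ has a prefix $v=u\cdot s$ with $s\in S$ and $\Phi(v)=\Phi(u)\sqcup\{\beta\}$. By~(b) we have $u\in T(x)$ and $v\notin T(x)$ for all $x\in X$. Hence $v\notin T(g^{-1})$ by Lemma~\ref{lem:key}(2), that is, $\Phi(v)\cap\Phi(g)\neq\emptyset$. Since $\Phi(v)\subseteq\Phi(w)$ it follows that $g\in Y$.
\end{proof}

\subsection{Involution systems}

Let $W$ now be any group generated by a finite set $S$ of involutions, and define lengths, suffixes and cone types as before. In~\cite{DHT:26} the pair $(W,S)$ is called an \textit{even meet involution system} if $\ell(ws)=\ell(w)\pm1$ for all $w\in W$ and $s\in S$, and every nonempty subset of $W$ has a greatest lower bound in the prefix order. This class contains the cactus groups as well as the finitely generated Coxeter systems (see~\cite{DHT:26}).

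\begin{cor}\label{cor:emis}
Theorems~\ref{thm:main1} and~\ref{thm:main2} hold in every even meet involution system.
\end{cor}

\begin{proof}
Inversion interchanges prefixes and suffixes, and so the conclusion of Theorem~\ref{thm:bjorner} holds by hypothesis, as does parity. The exchange condition was used only to prove Theorem~\ref{thm:bjorner}. Hence the proofs in Section~\ref{sec:2} apply without change.
\end{proof}

\end{document}
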